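\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\gamma_c}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\dv}{div}

\title[Scattering for IBNLS up to both endpoints]{Energy scattering for inhomogeneous biharmonic nonlinear Schr\"odinger equations from the mass-critical to the energy-critical power}
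\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing equation
\[
i\partial_tu-\Delta^2u+\mu\Delta u+|x|^{-b}|u|^\alpha u=0
\]
on $\R^d$ with $d\ge1$, $\mu\ge0$ and $0<b<\min\{d,4\}$. We prove, without symmetry assumptions, that $H^2$-solutions below the ground state threshold are global and scatter for every power from the mass-critical to the energy-critical one, both included. When $\mu=0$, the endpoint results hold in the scale-invariant spaces $L^2$ and $\dot H^2$. This settles the cases left open by Dinh and Keraani, and extends the energy-critical theorem of Guzm\'an, Keraani and Xu to all $d\ge5$ and $0<b<4$. The mass-critical result appears to be the first large data scattering theorem at that power. The proofs use a maximal function bound for the Duhamel operator in weak Lebesgue spaces and a regularity argument in the time variable.
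\end{abstract}

\maketitle

\section{Introduction}

Fourth-order dispersion was added to the nonlinear Schr\"odinger equation by Karpman and Shagalov \cite{KS} in a model of laser propagation. The linear flow was analyzed in \cite{BKS}. For translation invariant nonlinearities, scattering results include \cite{Pa,MXZ} at the energy-critical power, \cite{PS} at the mass-critical power, and \cite{IKN} for non-radial data in part of the range between them.

This paper concerns the inhomogeneous problem
\begin{equation}\label{eq}
i\partial_tu-\Delta^2u+\mu\Delta u=-|x|^{-b}|u|^\alpha u,\qquad u|_{t=0}=u_0,
\end{equation}
under the standing assumption
\begin{equation}\label{range}
d\ge1,\quad\mu\ge0,\quad0<b<\min\{d,4\},\quad\alpha\ge\frac{8-2b}d,\quad(d-4)\alpha\le8-2b.
\end{equation}
The scaling exponent is $\gc=\frac d2-\frac{4-b}\alpha$, and the conditions on $\alpha$ say that $0\le\gc\le2$. The cases $\gc=0$ and $\gc=2$ are the mass-critical and the energy-critical ones. We put
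\[
p=\alpha+2,\quad\kappa=\frac{d\alpha+2b}2\in[4,2p],\quad\Lc=\Delta^2-\mu\Delta,\quad U(t)=e^{-it\Lc},\quad F(u)=|x|^{-b}|u|^\alpha u.
\]
The mass, the potential energy and the energy are
\[
M(f)=\|f\|_{L^2}^2,\quad V(f)=\int|x|^{-b}|f|^pdx,\quad E(f)=\frac12\|\Delta f\|_{L^2}^2+\frac\mu2\|\nabla f\|_{L^2}^2-\frac1pV(f).
\]
A solution scatters forward or backward in a given space if $U(-t)u(t)$ converges in that space as $t\to+\infty$ or $t\to-\infty$.

Local well-posedness in $H^2$ was proved by Liu and Zhang \cite{LZ} for $\gc<2$ and $b<\min\{d/2,4\}$; see \cite{JAK} for critical powers. For $0<\gc<2$, $\mu=0$ and $d\ge5$, scattering below the ground state is due to Saanouni \cite{Sa} for radial data and to Campos and Guzm\'an \cite{CG} for general data. Dinh and Keraani \cite{DK} treated $0<\gc<2$, $\mu\ge0$ and $b<\min\{d/2,4\}$. They obtained scattering for general data if $d\ge5$, or if $d=4$ and $1<b<2$, and for radial data if $d=3,4$. They left the remaining non-radial cases open. For $\gc=2$ and $\mu=0$, Guzm\'an, Keraani and Xu \cite{GKX} proved scattering below the kinetic energy of the ground state when $5\le d\le11$ and $b<\min\{\frac8{d-2},\frac{12-d}2\}$. For $\gc=0$, negative energy forces blow-up \cite{ND}, and we know of no large data scattering result. The mass-critical second-order equation in dimensions $d\ge3$ is studied in \cite{LMZ}.

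We use the threshold of \cite{DK}, whose definition also makes sense at both endpoints. For $\omega>0$, let
\begin{gather*}
S(f)=E(f)+\frac\omega2M(f),\qquad G(f)=2\|\Delta f\|_{L^2}^2+\mu\|\nabla f\|_{L^2}^2-\frac\kappa pV(f),\\
m=m_{\mu,\omega}=\inf\{S(f):f\in H^2\setminus\{0\},\ G(f)=0\},\\
\Ac^+=\Ac^+_{\mu,\omega}=\{f\in H^2:S(f)<m,\ G(f)\ge0\}.
\end{gather*}

\begin{theorem}[\bf Global existence and energy scattering]\label{main}
Assume \eqref{range} and let $\omega>0$. For every $u_0\in\Ac^+_{\mu,\omega}$, problem \eqref{eq} has a unique solution $u\in C(\R,H^2)$. This solution scatters in $H^2$ in both time directions.
\end{theorem}

We prove more at the endpoints. Let $M_*$ and $V_*$ be the largest constants such that, for all $f\in H^2$,
\begin{equation}\label{sharp}
V(f)\le\frac p2\Big(\frac{M(f)}{M_*}\Big)^{\alpha/2}\|\Delta f\|_{L^2}^2\quad\text{if }\gc=0,\qquad V(f)\le V_*^{-\alpha/2}\|\Delta f\|_{L^2}^p\quad\text{if }\gc=2.
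\end{equation}
When $\gc=2$ we also allow $\omega=0$. We write $\Hc$ for the completion of $C_0^\infty(\R^d)$ in the norm
\[
\|f\|_\Hc^2=\|\Delta f\|_{L^2}^2+\mu\|\nabla f\|_{L^2}^2+\omega\|f\|_{L^2}^2.
\]
Thus $\Hc=H^2$ if $\omega>0$, and $\Hc=\dot H^2$ if $\mu=\omega=0$. In all cases $S=\frac12\|\cdot\|_\Hc^2-\frac1pV$.

\begin{theorem}[\bf Energy-critical scattering]\label{thmE}
Let $d\ge5$, $0<b<4$, $\alpha=\frac{8-2b}{d-4}$ and $\mu,\omega\ge0$. Let $u\in C([0,T^*),\Hc)$ be the forward maximal solution with data $u_0\in\Hc$. If
\begin{equation}\label{hypE}
\sup_{0\le t<T^*}\|u(t)\|_\Hc<\infty\quad\text{and}\quad\sup_{0\le t<T^*}V(u(t))<V_*,
\end{equation}
then $T^*=\infty$ and $u$ scatters forward in $\Hc$. In particular, this holds if $\sup_t\|\Delta u(t)\|_{L^2}^2<V_*$.
\end{theorem}

\begin{theorem}[\bf Mass-critical scattering]\label{thmM}
Let $d\ge1$, $0<b<\min\{d,4\}$, $\alpha=\frac{8-2b}d$ and $\mu=0$. If $u_0\in L^2$ and $M(u_0)<M_*$, then the solution is global, scatters in $L^2$ in both directions, and satisfies $\int_\R V(u(t))\,dt\le C(M(u_0))$. If also $u_0\in H^2$, it scatters in $H^2$.
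\end{theorem}

\begin{remark}
(1) The range of $b$ is the natural one. If $b\ge d$, then $V$ is infinite on test functions that do not vanish at the origin. If $d\ge5$ and $b\ge4$, no $\alpha>0$ satisfies $\gc\le2$.

(2) For $0<\gc<2$, the value $m$ is the action of a standing wave \cite[Proposition 4.1]{DK}. The constant $M_*$ is the mass of a ground state $Q$ of $\Delta^2Q+Q=F(Q)$; see \cite[Appendix A]{DK}. For the ground state $W$ of $\Delta^2W=F(W)$ used in \cite{GKX}, one has $V_*=V(W)=\|\Delta W\|_{L^2}^2$. These standing waves do not scatter, so the thresholds are sharp. Our proofs do not use the existence of ground states.

(3) Theorem \ref{thmE} contains the main theorem of \cite{GKX}, under a weaker hypothesis.

(4) We do not treat $b=0$, $\mu<0$, or data at the threshold.
\end{remark}

We now describe the proofs. The nonlinearity is never differentiated, which is why $b\ge d/2$ and small $\alpha$ cause no difficulty. We work with Lorentz norms and the weighted norm $V^{1/p}$, as in \cite{AT,DK}. Strong convergence in $\Hc$ is recovered from the conservation of $S$. The only source of decay is a localized virial estimate, with coercivity obtained as in \cite{DM,DK}.

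For $\gc=2$, we show that the Duhamel operator obeys a maximal function bound in $L^{\frac{2d}{d-4},\infty}$. This is an analogue of an estimate of Meyer \cite{Me} and Yamazaki \cite{Ya} for the Navier--Stokes equations. The virial estimate makes the nonlinearity small on average, and the maximal bound turns this into smallness at all later times. The argument is a scale-invariant relative of the one in \cite{DM}.

For $\gc<2$, we follow the scheme of Kenig and Merle \cite{KM}. As in \cite{MMZ,CFGM}, the weight rules out space translations. The resulting compact solution contradicts the virial estimate unless $\mu=\gc=0$. In that case it is a priori only in $L^2$. We then adapt the strategy of Killip, Tao and Visan \cite{KTV} for radial solutions: reduction to special scenarios, splitting into incoming and outgoing waves, and additional regularity. We also use the double Duhamel argument of \cite{CKSTT}. The new points are an exterior estimate that replaces radial symmetry, and a proof that $\partial_tu\in L^\infty_tL^2_x$ by time differences. Trading space derivatives for a time derivative goes back to Kato \cite{Ka}.

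The same proofs apply to the defocusing equation.

\begin{proposition}[\bf Scattering for the defocusing equation]\label{defo}
Assume \eqref{range} and reverse the sign of the nonlinearity. Every solution with $H^2$ data is global and scatters in $H^2$. The same holds in $\Hc$ if $\gc=2$, and in $L^2$ if $\mu=\gc=0$.
\end{proposition}

Section \ref{S2} contains the linear estimates and Section \ref{S3} the local theory. The set $\Ac^+$ is studied in Section \ref{S4}, and the main results are proved in Section \ref{S5}. Appendix \ref{app} relates $m$ to $M_*$ and $V_*$.

\section{Preliminaries}\label{S2}

We write $\langle f,g\rangle=\int f\bar g$ and $\langle t\rangle=(1+t^2)^{1/2}$. The letter $N$ denotes a dyadic number, and $P_N$, $P_{\le N}$, $P_{>N}$ are the usual smooth frequency cutoffs. We split the range $\gc<2$ into two cases:
\[
\text{(M)}\quad\mu=\gc=0;\qquad\qquad\text{(S)}\quad\gc<2\ \text{ and }\ (\mu,\gc)\ne(0,0).
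\]

\subsection{Lorentz spaces}
We use the H\"older, Young and Sobolev inequalities in the Lorentz spaces $L^{r,s}$; see \cite{ON} and \cite[Section 2.1]{DK}. Set
\[
r=\frac{dp}{d-b},\qquad\sigma_0=\frac d4\Big(1-\frac2r\Big)=\frac\kappa{2p}\in(0,1],
\]
\[
Y=L^p(|x|^{-b}dx),\qquad Z=L^{r,\infty},\qquad\tilde Z=L^{r',\infty}.
\]
Let $Y^*$ be the dual of $Y$ for the pairing $\langle\cdot,\cdot\rangle$. Then $V(f)=\|f\|_Y^p$ and $\|F(f)\|_{Y^*}=\|f\|_Y^{p-1}$. Since $|x|^{-b}\in L^{d/b,\infty}$, we have
\[
\Hc\subset L^{r,2}\subset L^{r,p}\subset Y\cap Z,\qquad Y^*\subset L^{r',p'}\subset\tilde Z,
\]
and
\begin{equation}\label{GN}
\|f\|_Y\lesssim\||\nabla|^{2\sigma_0}f\|_{L^2}\le\|\Delta f\|_{L^2}^{\sigma_0}\|f\|_{L^2}^{1-\sigma_0},\qquad V(f)\lesssim\|f\|_{L^{r,p}}^p\lesssim\|f\|_Z^\alpha\|f\|_\Hc^2.
\end{equation}
The unweighted Gagliardo--Nirenberg inequality gives
\begin{equation}\label{tail}
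\int_{|x|>\rho}|x|^{-b}|f|^pdx\lesssim\rho^{-b}\|\Delta f\|_{L^2}^{d\alpha/4}\|f\|_{L^2}^{p-d\alpha/4}.
\end{equation}
If $\gc<2$, then $\sigma_0<1$. In that case \eqref{GN}, \eqref{tail} and Rellich's theorem show that $H^2\subset Y$ is compact.

\subsection{Dispersive and Strichartz estimates}
Put $\sigma=\sigma_0$, except when $\gc=0<\mu$. In that case fix $\sigma$ with $\sigma_0<\sigma<\min\{1,2\sigma_0\}$.

\begin{lemma}[\bf Dispersive estimates]\label{disp}
For $t\ne0$,
\begin{gather}
\|P_NU(t)\|_{Y^*\to Y}\lesssim N^{4\sigma_0}\langle N^4t\rangle^{-2\sigma_0},\label{d1}\\
\|U(t)\|_{Y^*\to Y}+\|U(t)\|_{\tilde Z\to Z}\lesssim|t|^{-\sigma}.\label{d2}
\end{gather}
Moreover, for $(\ell_1,\ell_2)$ close to $(r',r)$,
\begin{equation}\label{d3}
\|U(t)\|_{L^{\ell_1,\infty}\to L^{\ell_2}}\lesssim|t|^{-\frac d4(\frac1{\ell_1}-\frac1{\ell_2})}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=N\eta$ in the kernel of $P_NU(t)$. The time-dependent part of the phase is $(N^4+\mu N^2)t$ times a convex combination of $|\eta|^4$ and $|\eta|^2$. The Hessian of this combination is uniformly positive for $|\eta|\sim1$. Stationary phase and real interpolation with the $L^2$ bound give, for $2<n<\infty$ and $1\le s\le\infty$,
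\begin{equation}\label{d0}
\|P_NU(t)\|_{L^{n',s}\to L^{n,s}}\lesssim\big(N^d\langle(N^4+\mu N^2)t\rangle^{-d/2}\big)^{1-2/n}.
\end{equation}
Taking $n=r$ gives \eqref{d1}, since $Y^*\subset L^{r',p}$. Summing in $N$ gives \eqref{d2} when $\sigma=\sigma_0$. When $\gc=0<\mu$, bound the right side of \eqref{d0} by $N^{4\sigma_0}(N^4|t|)^{-\sigma}$ for $N\ge1$ and by $N^{4\sigma_0}(\mu N^2|t|)^{-\sigma}$ for $N<1$. Both sums converge.

For \eqref{d3}, choose $n<\min\{\ell_1',\ell_2\}$ close to $r$. Bernstein's inequality on both sides of \eqref{d0} gives
\[
\|P_NU(t)\|_{L^{\ell_1,\infty}\to L^{\ell_2}}\lesssim N^{d(\frac1{\ell_1}-\frac1{\ell_2})}\langle N^4t\rangle^{-\frac d2(1-\frac2n)}.
\]
We can sum in $N$, because $0<\frac1{\ell_1}-\frac1{\ell_2}<2(1-\frac2n)$.
\end{proof}

By density, $U(t)f\to0$ in $Y\cap Z$ as $|t|\to\infty$ for every $f\in\Hc$. Duhamel integrals are understood weakly, and we write
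\[
\Dc f(t)=i\int_0^tU(t-s)f(s)\,ds.
\]

\begin{lemma}[\bf Maximal function estimate]\label{meyer}
Let $\gc=2$, and let $J$ be an interval having $t$ as an endpoint. Then
\[
\Big\|\int_JU(t-s)f(s)\,ds\Big\|_Z\lesssim A:=\sup_{J'}\frac1{|J'|}\int_{J'}\|f(s)\|_{\tilde Z}\,ds,
\]
where $J'$ runs over the bounded subintervals of $J$ having $t$ as an endpoint.
\end{lemma}

\begin{proof}
Fix $r_1<r<r_2$ close to $r$. Since $\sigma_0=1$, \eqref{d3} gives $\|U(t)\|_{\tilde Z\to L^{r_j}}\lesssim|t|^{-1+\theta_j}$, where $\theta_j=\frac d4(\frac1{r_j}-\frac1r)$. Note that $\theta_2<0<\theta_1$. For $\ell>0$, let $w_1$ and $w_2$ be the parts of the integral over $|t-s|\le\ell$ and $|t-s|>\ell$. A dyadic decomposition in $|t-s|$ gives $\|w_j\|_{L^{r_j}}\lesssim\ell^{\theta_j}A$. Given $\lambda>0$, choose $\ell^{d/4}=(A/\lambda)^r$. Then
\[
|\{|w_1+w_2|>\lambda\}|\lesssim\sum_{j=1,2}(\ell^{\theta_j}A/\lambda)^{r_j}=2(A/\lambda)^r.\qedhere
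\]
\end{proof}

For $\gc<2$, set
\[
q=\frac2\sigma,\qquad k=\frac\alpha{1-\sigma},\qquad X(J)=L^k(J,Y),\qquad\tilde X(J)=L^{k/(p-1)}(J,Y^*).
\]
In case (S) we have $2<q<k$. In case (M) we have $q=k=p$ and $\sigma=2/p$.

\begin{lemma}[\bf Strichartz estimates]\label{str}
Let $\gc<2$. If $(i\partial_t-\Lc)w=f$ on an interval $J$ and $t_0\in J$, then
\begin{equation}\label{s1}
\|w\|_{L^\infty(J,L^2)}+\|w\|_{L^q(J,Y)}\lesssim\|w(t_0)\|_{L^2}+\|f\|_{L^{q'}(J,Y^*)}.
\end{equation}
Also,
\begin{equation}\label{s2}
\|U(t)g\|_{X(\R)}\lesssim\|g\|_{L^2}^{q/k}\|g\|_{H^2}^{1-q/k},\qquad\|\Dc f\|_{X(J)}\lesssim\|f\|_{\tilde X(J)}\quad(0\in J).
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{s1} follows from \eqref{d2}, the Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument. Interpolating it with $H^2\subset Y$ gives the first bound in \eqref{s2}. The second follows, as in \cite{CW}, from \eqref{d2} and the Hardy--Littlewood--Sobolev inequality. Indeed $\frac{p-1}k=\frac1k+1-\sigma<1$.
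\end{proof}

\begin{lemma}[\bf Strichartz estimates with a gain]\label{gain}
Assume (M). Fix $\max\{2,p/2\}<\tilde q<p$ and $0<\delta<\min\{b,2\}/p$, and put $\beta=4(\frac1{\tilde q}-\frac1p)>0$. Let $w$ be as in Lemma \ref{str}, and put $A=\|w(t_0)\|_{L^2}+\|f\|_{\tilde X(J)}$. Then
\begin{gather}
\sum_NN^{\beta\tilde q}\|P_{>N}w\|_{L^{\tilde q}(J,Y)}^{\tilde q}\lesssim A^{\tilde q},\label{g1}\\
\|1_{|x|\ge\rho}\,\Gamma P_Nw\|_{X(J)}\lesssim(N\rho)^{-\delta}A\label{g2}
\end{gather}
for all $\rho>0$ and every Fourier multiplier $\Gamma$ with symbol bounded by $1$.
\end{lemma}

\begin{proof}
First let $f=0$. By \eqref{d1}, $\|P_NU(t)\|_{Y^*\to Y}\lesssim N^{-2\beta}|t|^{-2/\tilde q}$. The $TT^*$ argument gives $\|P_NU(t)g\|_{L^{\tilde q}(\R,Y)}\lesssim N^{-\beta}\|g\|_{L^2}$, where $g$ may be restricted to frequencies $|\xi|\sim N$. Since $\tilde q\ge2$, this gives \eqref{g1} with $P_N$ in place of $P_{>N}$. Young's inequality for sequences then gives \eqref{g1}.

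Next let $Y_1=L^p(|x|^{-b+p\delta}dx)$. The proof of \eqref{d1} applies to $Y_1$, with $\sigma_0-\delta/2$ in place of $\sigma_0$. It gives $\|P_NU(t)\|_{Y_1^*\to Y_1}\lesssim N^{-2\delta}|t|^{-2/p}$. Now \eqref{g2} follows from $TT^*$ and the inequality $\|1_{|x|\ge\rho}g\|_Y\le\rho^{-\delta}\|g\|_{Y_1}$.

For general $f$, compose these bounds with $\|\int_JU(-s)f(s)\,ds\|_{L^2}\lesssim\|f\|_{\tilde X(J)}$. The Christ--Kiselev lemma \cite{CK} states that a bounded integral operator from $L^a_t$ to $L^c_t$, between Banach-valued spaces, remains bounded after truncation to $s<t$ or $s>t$ if $a<c$. It applies here because $p'<2<\tilde q<p$.
\end{proof}

\section{Nonlinear estimates and local theory}\label{S3}

H\"older's inequality gives
\begin{equation}\label{lip}
\begin{aligned}
\|F(u)-F(v)\|_{Y^*}&\lesssim(\|u\|_Y^\alpha+\|v\|_Y^\alpha)\|u-v\|_Y,\\
\|F(u)-F(v)\|_{\tilde Z}&\lesssim(\|u\|_Z^\alpha+\|v\|_Z^\alpha)\|u-v\|_Z.
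\end{aligned}
\end{equation}
We also have the pointwise bound
\begin{equation}\label{cross}
|F(u+v)-F(u)-F(v)|\lesssim|x|^{-b}(|u|^\alpha|v|+|u||v|^\alpha).
\end{equation}
If $u\in Y$ is fixed and $v\to0$ in measure while staying bounded in $Y$, the left side of \eqref{cross} tends to $0$ in $Y^*$. To see this, approximate $u$ in $Y$ by functions in $C_0^\infty(\R^d\setminus\{0\})$.

\begin{proposition}[\bf Local well-posedness]\label{lwp}
For $u_0\in\Hc$ there is a maximal solution $u\in C((-T_*,T^*),\Hc)$ of $u=U(t)u_0+\Dc F(u)$. It conserves $S$, and it conserves $M$ and $E$ if $u_0\in H^2$. Uniqueness holds in $L^\infty(J,\Hc)\cap C(J,Z)$ for every interval $J$. If $\gc<2$, the local existence time depends only on $\|u_0\|_{H^2}$.
\end{proposition}

\begin{proof}
Write $\|v\|_\tau=\sup_{|t|\le\tau}\|v(t)\|_Z$.

{\bf Step 1.} We claim that for every $\eps>0$ there are $\eta,\tau>0$ such that
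\begin{equation}\label{contr}
\|\Dc(F(v_1)-F(v_2))\|_\tau\le\eps\|v_1-v_2\|_\tau\quad\text{whenever }\|v_j-u_0\|_\tau\le\eta.
\end{equation}
If $\gc<2$, this follows from \eqref{d2} and \eqref{lip} for any $\eta$, with $\tau$ depending only on $\eps$, $\eta$ and $\|u_0\|_{H^2}$.

If $\gc=2$, take $\psi\in C_0^\infty$ with $\|u_0-\psi\|_Z\le\eta$. Write $F(v_1)-F(v_2)=f_1+f_2$ with
\[
\|f_1\|_{\tilde Z}\lesssim\eta^\alpha\|v_1-v_2\|_Z,\qquad|f_2|\lesssim|x|^{-b}|\psi|^\alpha|v_1-v_2|.
\]
Lemma \ref{meyer} controls $f_1$. For $\ell_1$ slightly larger than $r'$, we have $\|f_2\|_{L^{\ell_1,\infty}}\le C_\psi\|v_1-v_2\|_Z$. So $f_2$ is controlled by \eqref{d3} with $\ell_2=r$, which gains a positive power of $\tau$. Choosing $\eta$ and then $\tau$ small proves \eqref{contr}. Applied at any time where two solutions agree, \eqref{contr} gives the uniqueness statement.

{\bf Step 2.} We regularize as in \cite{GV}. Let $\Pi_n=P_{\le2^n}$ and $\psi_n=\Pi_nP_{>2^{-n}}u_0$, and set
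\[
\Phi(v)=U(t)u_0+\Dc F(v),\qquad\Phi_n(v)=U(t)\psi_n+\Dc\Pi_nF(\Pi_nv).
\]
Let $Z_0\supset\Hc$ and $\tilde Z_0$ be the closures of $C_0^\infty$ in $Z$ and $\tilde Z$. Then $F$ maps $Z_0$ continuously into $\tilde Z_0$. On both spaces the $\Pi_n$ are uniformly bounded and tend strongly to the identity. Moreover $\Dc$ is bounded from $L^\infty([-\tau,\tau],\tilde Z)$ to $L^\infty([-\tau,\tau],Z)$, by \eqref{d2} or Lemma \ref{meyer}. Hence $\|\Phi_n(v)-\Phi(v)\|_\tau\to0$ for every $v\in C([-\tau,\tau],Z_0)$. In particular, $\Phi$ preserves this space.

For the constant function $u_0$, we have $\Dc F(u_0)(t)=\Lc^{-1}(1-U(t))F(u_0)$. This is continuous in $\Hc$, because $F(u_0)\in\Hc^*$. So $\|\Phi(u_0)-u_0\|_\tau\to0$ as $\tau\to0$. By Step 1, for small $\tau$ and large $n$, the maps $\Phi$ and $\Phi_n$ are $\frac12$-contractions of one ball about $u_0$ in $C([-\tau,\tau],Z_0)$. If $\gc<2$, the radius can be a large multiple of $\|u_0\|_{H^2}$, and then $\tau$ depends only on this norm. The fixed points satisfy $\|u_n-u\|_\tau\to0$.

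{\bf Step 3.} The function $u_n$ is $C^1$ in time with values in $L^2$ and has compact Fourier support. It therefore conserves $\frac12\|u_n\|_\Hc^2-\frac1pV(\Pi_nu_n)$. By \eqref{GN}, for $n\ge n_0$,
\[
\|u_n\|_\Hc^2\lesssim1+\|u_{n_0}\|_\Hc^p+\|u_n-u_{n_0}\|_Z^\alpha\|u_n-u_{n_0}\|_\Hc^2.
\]
Taking $n_0$ large shows that $u_n$ is bounded in $L^\infty\Hc$. Hence $u\in L^\infty\Hc$, the convergence $u_n\to u$ is uniform in $L^{r,p}$, and $S(u(t))\le S(u_0)$.

We may restart at any time, so by uniqueness $S(u(t))$ has a local maximum at every $t$. It is also lower semicontinuous. Its set of minimum points in $[-\tau,\tau]$ is thus nonempty, closed and open, and $S(u(t))$ is constant. It follows that $\|u(t)\|_\Hc$ is continuous, so $u\in C([-\tau,\tau],\Hc)$. It also follows that
\begin{equation}\label{approx}
u_n(t)\to u(t)\quad\text{in }\Hc\text{ for every }|t|\le\tau.
\end{equation}
Using two values of $\omega>0$ gives the conservation of $M$ and $E$.
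\end{proof}

In case (M) we also use $L^2$-solutions, which belong to $C(J,L^2)$ and locally to $X(J)$. Estimates \eqref{s1} and \eqref{lip} give, by the usual contraction in $X$, a unique maximal solution for each $u_0\in L^2$. If its $X$-norm is finite in one time direction, it is global in that direction and scatters in $L^2$. It conserves mass, because the identity $\frac d{dt}\|w\|_{L^2}^2=2\ima\langle f,w\rangle$ extends by density to the setting of \eqref{s1}. Every $H^2$-solution is an $L^2$-solution.

\begin{lemma}[\bf Stability]\label{stab}
Let $\gc<2$, let $u$ be a solution on $J\ni0$, and let $A>0$.
\begin{enumerate}
\item Suppose that $v=g+\Dc F(v)$, $\|v\|_{X(J)}\le A$ and $\|U(t)u(0)-g\|_{X(J)}\le\eps\le\eps_0(A)$. Then $\|u-v\|_{X(J)}\le C(A)\eps$.
\item If $v$ is also a solution and $\|u\|_{X(J)},\|v\|_{X(J)}\le A$, then
\[
\|u-v\|_{L^\infty(J,L^2)\cap L^q(J,Y)}+\|F(u)-F(v)\|_{L^{q'}(J,Y^*)}\le C(A)\|u(0)-v(0)\|_{L^2}.
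\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider positive times. Divide them into $C(A,\eta)$ intervals $[t_j,t_{j+1}]$ on which $\|v\|_X\le\eta$. Put $e_j=\|u-v\|_{X([0,t_j])}$ and $e(t)=\|u-v\|_{X([t_j,t])}$. By \eqref{s2} and \eqref{lip}, for $t\le t_{j+1}$,
\[
e(t)\lesssim\eps+(A^\alpha+e_j^\alpha)e_j+(\eta^\alpha+e(t)^\alpha)e(t).
\]
For small $\eta$, continuity in $t$ and induction on $j$ give (1). For (2), apply \eqref{s1} and \eqref{lip} on intervals where both $X$-norms are small, and note that $\frac1{q'}=\frac\alpha k+\frac1q$.
\end{proof}

\begin{lemma}[\bf Scattering condition]\label{scat}
Let $u\in C([0,\infty),\Hc)$ be a solution with $V(u(t))\to0$ and $U(-t)u(t)\wto u_+$ in $\Hc$ as $t\to\infty$. Let $u_n$ be the solution with $u_n(n)=U(n)u_+$. Suppose that, for some $T\ge0$ and all large $n$, $u_n$ exists on $[T,n]$, and that $u_n(T)\to u(T)$ in $Y$. Then $U(-t)u(t)\to u_+$ in $\Hc$.
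\end{lemma}

\begin{proof}
By conservation of $S$ and weak lower semicontinuity,
\[
\lim_{t\to\infty}\tfrac12\|U(-t)u(t)\|_\Hc^2=S(u(T))\le\liminf_nS(u_n(T))=\lim_nS(U(n)u_+)=\tfrac12\|u_+\|_\Hc^2.
\]
So the weak convergence is strong.
\end{proof}

\section{Variational analysis}\label{S4}

In this section $\omega>0$. Let $K(f)=2\|\Delta f\|_{L^2}^2+\mu\|\nabla f\|_{L^2}^2$ and
\[
I(f)=S(f)-\frac1\kappa G(f)=\Big(\frac12-\frac2\kappa\Big)\|\Delta f\|_{L^2}^2+\Big(\frac12-\frac1\kappa\Big)\mu\|\nabla f\|_{L^2}^2+\frac\omega2M(f).
\]
This is a positive quadratic form.

\begin{proposition}[\bf Coercivity]\label{coer}
We have $0<m<\infty$ and
\begin{equation}\label{var}
\frac\kappa pV(f)\le\Big(\frac{I(f)}m\Big)^{\alpha/2}K(f),\qquad f\in H^2.
\end{equation}
Moreover $\Ac^+=\{S<m,\ I<m\}$, and every $f\in\Ac^+$ satisfies
\begin{equation}\label{bound}
I(f)\le S(f),\qquad\big(1-(S(f)/m)^{\alpha/2}\big)\|f\|_{H^2}^2\lesssim S(f).
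\end{equation}
The set $\Ac^+$ is invariant under the flow. If $\gc<2$, solutions with data in $\Ac^+$ are global.
\end{proposition}

\begin{proof}
For $f\ne0$ and $\theta>0$, we have $G(\theta f)=0$ exactly when $\theta^\alpha=pK(f)/(\kappa V(f))$. In that case $S(\theta f)=\theta^2I(f)$. Hence
\begin{equation}\label{mform}
m=\inf_{f\ne0}\Big(\frac{pK(f)}{\kappa V(f)}\Big)^{2/\alpha}I(f).
\end{equation}
By \eqref{GN},
\[
V(f)\lesssim\|\Delta f\|_{L^2}^2\,\|\Delta f\|_{L^2}^{\kappa/2-2}\|f\|_{L^2}^{p-\kappa/2}\lesssim K(f)I(f)^{\alpha/2},
\]
since $I$ controls $\|\Delta f\|_{L^2}^2$ whenever $\kappa>4$. So $m>0$, and \eqref{var} restates \eqref{mform}.

If $I(f)<m$, then $G(f)\ge0$ by \eqref{var}. If $G(f)\ge0$, then $I(f)\le S(f)$. This gives the description of $\Ac^+$. For $f\in\Ac^+$, \eqref{var} gives $G(f)\ge(1-(S(f)/m)^{\alpha/2})K(f)$. Then \eqref{bound} follows from $S=I+G/\kappa$.

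Along a solution with $S(u)<m$, the conditions $I(u(t))<m$ and $I(u(t))\le S(u)$ are equivalent. They define an open and closed set of times, which proves invariance. The last claim follows from \eqref{bound} and Proposition \ref{lwp}.
\end{proof}

\section{Global existence and energy scattering}\label{S5}

\subsection{Space-time estimate}

\begin{proposition}[\bf Virial estimate]\label{mor}
Let $u$ be a solution. Assume either that $\gc<2$ and $u_0\in\Ac^+$, or that $\gc=2$ and \eqref{hypE} holds. Let $\rho\ge1$ in the first case and $\rho>0$ in the second. Then for every interval $J\subset[0,T^*)$ and every integer $L\ge1$,
\begin{equation}\label{morest}
\int_J\int_{|x|\le\rho}|x|^{-b}|u|^pdx\,dt\le C(2^L\rho)^4+C\frac{|J|}L,
\end{equation}
where $C$ does not depend on $J$, $\rho$ or $L$. In the first case, $\liminf_{t\to\infty}V(u(t))=0$.
\end{proposition}

\begin{proof}
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. For $R\ge\rho$, put
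\[
\chi_R=\chi(\cdot/R),\quad a=x\chi_R,\quad B=a\cdot\nabla+\tfrac12\dv a,\quad\mathcal M_R(t)=\ima\langle Bu,u\rangle,
\]
\[
e_R(t)=\int_{R\le|x|\le2R}\Big(|\nabla^2u|^2+\frac{|\nabla u|^2}{R^2}+\frac{|u|^2}{R^4}+\mu|\nabla u|^2+\mu\frac{|u|^2}{R^2}+|x|^{-b}|u|^p\Big)dx.
\]
The solution is bounded in $\Hc$. Using $R\ge1$ in the first case and Hardy's inequalities in the second, we get
\begin{equation}\label{err}
|\mathcal M_R(t)|\lesssim R^4,\qquad\sum_{j\ge0}e_{2^j\rho}(t)\lesssim1.
\end{equation}

{\bf Step 1.} Formally $\mathcal M_R'=2\rea\langle Bu,\Lc u-F(u)\rangle$. Since $B$ is skew-adjoint, this becomes
\begin{equation}\label{vir}
\begin{aligned}
\tfrac12\mathcal M_R'={}&\rea\langle[\Delta,B]u,\Delta u\rangle+\mu\rea\langle[\nabla,B]u,\nabla u\rangle\\
&-\int\Big(\frac{\dv a}{2|x|^b}-\frac1p\dv\frac a{|x|^b}\Big)|u|^pdx.
\end{aligned}
\end{equation}
To justify \eqref{vir}, do the computation for the smooth functions $u_n$ in the proof of Proposition \ref{lwp}. The last integral then involves $\Pi_nu_n$, and there is an extra term $-\rea\langle[\Pi_n,B]u_n,F(\Pi_nu_n)\rangle$. Since $a$ is smooth and compactly supported, the kernel of $[\Pi_n,B]$ is $O(2^{nd}\langle2^n|x-z|\rangle^{-d-1})$. So these commutators are uniformly bounded on $L^{r,p}$, and they tend to $0$ on test functions. By \eqref{approx} the extra term tends to $0$, and the time-integrated identity passes to the limit.

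On $|x|\le R$ we have $[\Delta,B]=2\Delta$ and $[\nabla,B]=\nabla$, and the last coefficient in \eqref{vir} equals $\frac\kappa p|x|^{-b}$. All coefficients vanish on $|x|\ge2R$. Therefore
\[
\mathcal M_R'=2G(\chi_Ru)+O(e_R).
\]

{\bf Step 2.} We claim that $G(\chi_Ru)\ge cV(\chi_Ru)-Ce_R$ for some $c>0$.

Let $\gc=2$, so that $\kappa=2p$. By \eqref{sharp}, $G(f)\ge2((V_*/V(f))^{\alpha/p}-1)V(f)$ for $f\ne0$. The claim follows from $V(\chi_Ru)\le V(u)$ and \eqref{hypE}.

Let $\gc<2$. We have $I(\chi_Ru)\le I(u)+Ce_R\le S(u_0)+Ce_R$. If $Ce_R\le\frac12(m-S(u_0))$, the claim follows from \eqref{var}. Otherwise $e_R\gtrsim1$, and the claim follows from $V(\chi_Ru)\lesssim1$.

{\bf Step 3.} We now have $\int_{|x|\le\rho}|x|^{-b}|u|^pdx\le C\mathcal M_R'+Ce_R$. Integrate over $J$, average over $R=2\rho,\dots,2^L\rho$, and use \eqref{err}. This gives \eqref{morest}. In the first case, \eqref{tail} then yields
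\[
\limsup_{T\to\infty}\frac1T\int_0^TV(u)\,dt\lesssim L^{-1}+\rho^{-b}
\]
for all $L$ and $\rho$. The last claim follows.
\end{proof}

\subsection{The energy-critical case}

\begin{proof}[Proof of Theorem \ref{thmE}]
The derivative $\partial_tu=-i(\Lc u-F(u))$ is bounded in $\Hc^*$. If $T^*<\infty$, it follows that $u(t)$ has a weak limit $u^*=:u(T^*)$ in $\Hc$ as $t\to T^*$. Set
\[
w=u-u^*\ \text{ if }T^*<\infty,\qquad w=u\ \text{ if }T^*=\infty,\qquad g(t)=\|F(w(t))\|_{\tilde Z}.
\]
Note that $g\lesssim\|w\|_Y^{p-1}$ and $g\lesssim\|w\|_Z^{p-1}$.

{\bf Step 1.} We show that
\begin{equation}\label{avg}
\int_t^{T^*}g\,ds=o(T^*-t)\ \text{ if }T^*<\infty,\qquad\int_0^Tg\,ds=o(T)\ \text{ if }T^*=\infty.
\end{equation}
The difference $u(t)-u(t')$ lies in $\Hc\cap\Hc^*\subset L^2$, and $\rea\langle\partial_tu,u\rangle=0$. Differentiating the square of its $L^2$ norm, with a frequency cutoff that is then removed, gives
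\begin{equation}\label{L2diff}
\|u(t)-u(t')\|_{L^2}^2=-2\rea\int_{t'}^t\langle\partial_su(s),u(t')\rangle\,ds.
\end{equation}

Let $T^*<\infty$ and take $t'=T^*$. As $s\to T^*$, we have $w(s)\to0$ in $L^2$, so $F(u(s))\wto F(u^*)$ in $Y^*$. The real part of the integrand in \eqref{L2diff} thus tends to $\ima\langle\Lc u^*-F(u^*),u^*\rangle=0$. Hence $\|w(s)\|_{L^2}^2=o(T^*-s)$.

Fix $\eta>0$ and let $\rho=\eta(T^*-t)^{1/4}$. Since $p-d\alpha/4=b/2$, \eqref{tail} gives
\[
\sup_{t\le s<T^*}\int_{|x|>\rho}|x|^{-b}|w(s)|^pdx\lesssim\sup_{t\le s<T^*}\big(\rho^{-4}\|w(s)\|_{L^2}^2\big)^{b/4}\to0\quad\text{as }t\to T^*.
\]
Also $\int_{|x|\le\rho}|x|^{-b}|u^*|^pdx\to0$. With \eqref{morest}, we obtain
\[
\limsup_{t\to T^*}\frac1{T^*-t}\int_t^{T^*}V(w)\,ds\lesssim(2^L\eta)^4+L^{-1}.
\]
Let $\eta\to0$ and then $L\to\infty$. H\"older's inequality gives \eqref{avg}.

Let $T^*=\infty$ and take $t'=0$. For $\psi\in\Hc\cap\Hc^*$, \eqref{L2diff} gives
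\[
\|u(t)-u_0\|_{L^2}^2\lesssim\|\psi\|_{\Hc^*}+t\|u_0-\psi\|_\Hc.
\]
By density the left side is $o(t)$. Take $\rho=\eta T^{1/4}$, apply \eqref{tail} to $u(s)-u_0$ for $s\le T$, and note that $\int_{|x|>\rho}|x|^{-b}|u_0|^pdx\to0$. Then \eqref{avg} follows from \eqref{morest} as before.

{\bf Step 2.} We show that $\|w(t)\|_Z\to0$ as $t\to T^*$. Fix a small $\eps>0$. We first find $t_1<T^*$ such that, for all $t$ close enough to $T^*$,
\begin{equation}\label{maxineq}
\|w(t)\|_Z\le C\eps+C\sup_{t_1\le s<t}\frac1{t-s}\int_s^tg,
\end{equation}
with $C$ independent of $\eps$. If $T^*=\infty$, take $t_1=0$ and use Lemma \ref{meyer} and $\|U(t)u_0\|_Z\to0$.

If $T^*<\infty$, use \eqref{avg} and \eqref{cross} to choose $t_1$ such that, for $t_1\le t<T^*$,
\[
\int_t^{T^*}g\le\frac\eps2(T^*-t),\qquad\|F(u(t))-F(u^*)-F(w(t))\|_{\tilde Z}\le\eps.
\]
For $t_1\le t\le T^*$ we have
\[
w(t)=h(t)+i\int_{t_1}^tU(t-s)(F(u(s))-F(u^*))\,ds,
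\]
where
\[
h(t)=U(t-t_1)u(t_1)-u^*+\Lc^{-1}(1-U(t-t_1))F(u^*)
\]
is continuous in $\Hc$. Since $w(T^*)=0$, Lemma \ref{meyer} gives $\|h(T^*)\|_Z\lesssim\eps$. Hence $\|h(t)\|_Z\lesssim\eps$ near $T^*$, and Lemma \ref{meyer} gives \eqref{maxineq}.

In both cases, the function $\Psi(t)=\int_{t_1}^tg-\eps t$ does not attain its infimum on $[t_1,T^*)$. So there are times $t_0$ arbitrarily close to $T^*$ with $\Psi(t_0)=\min_{[t_1,t_0]}\Psi$. This means that $\int_s^{t_0}g\le\eps(t_0-s)$ for all $s\in[t_1,t_0]$. For such a $t_0$, \eqref{maxineq} gives $\|w(t_0)\|_Z\le C\eps$ and
\[
\|w(t)\|_Z\le C\eps+C\sup_{t_0\le s\le t}\|w(s)\|_Z^{p-1},\qquad t_0\le t<T^*.
\]
By continuity, $\|w(t)\|_Z\le2C\eps$ on $[t_0,T^*)$. This proves the claim.

If $T^*$ were finite, we would have $u\in C([0,T^*],Z)\cap L^\infty\Hc$. By uniqueness, $u$ would agree near $T^*$ with the local solution through $u^*$, and so would extend past $T^*$. Hence $T^*=\infty$ and $\|u(t)\|_Z\to0$. By \eqref{GN}, $V(u(t))\to0$.

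{\bf Step 3.} If $\hat\psi\in C_0^\infty(\R^d\setminus\{0\})$, then $\|U(t)\psi\|_Y\lesssim\langle t\rangle^{-2}$ by \eqref{d1}. Testing the Duhamel formula against such $\psi$ shows that $U(-t)u(t)\wto u_+$ in $\Hc$ for some $u_+$, and that
\[
u(t)=U(t)u_+-i\int_t^\infty U(t-s)F(u(s))\,ds.
\]
Fix a small $\eps>0$, and choose $T$ with $\|u(t)\|_Z+\|U(t)u_+\|_Z\le\eps$ for $t\ge T$. Let $u_n$ be as in Lemma \ref{scat}. On the part of $[T,n]$ where $u_n$ exists, Lemma \ref{meyer} and continuity give $\|u_n\|_Z\le2\eps$. Then \eqref{GN} and the conservation of $S$ give $\|u_n\|_\Hc\lesssim\|u_+\|_\Hc$ and $V(u_n)\le V_*/2$. By Step 2, applied backward in time, $u_n$ exists on all of $[T,n]$. Lemma \ref{meyer} and \eqref{lip} now give
\[
\sup_{[T,n]}\|u_n-u\|_Z\lesssim\sup_{s\ge n}\|u(s)\|_Z^{p-1}+\eps^\alpha\sup_{[T,n]}\|u_n-u\|_Z.
\]
So $u_n(T)\to u(T)$ in $Z$, and hence in $Y$ by \eqref{GN}. Lemma \ref{scat} shows that $u$ scatters.

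Finally, $\sup_t\|\Delta u(t)\|_{L^2}^2<V_*$ implies \eqref{hypE}, by \eqref{sharp} and the conservation of $S$.
\end{proof}

\subsection{Minimal non-scattering solutions}
From now on $\gc<2$. We use the notation
\[
\begin{array}{llll}
\text{(S)}&\Bc=H^2,&\Ec=S,&\Uc=\Ac^+;\\[2pt]
\text{(M)}&\Bc=L^2,&\Ec=I=\frac\omega2M,&\Uc=\{f\in L^2:\Ec(f)<m\}.
\end{array}
\]
In case (M), $\Uc=\{M<M_*\}$ by Proposition \ref{equiv}. In that case the scaling $f^\lambda(x)=\lambda^{d/2}f(\lambda x)$, together with $t\mapsto\lambda^4t$, preserves solutions, mass and $X$-norms. When no interval is indicated, the $X$-norm of a solution is taken over its maximal lifespan.

\begin{proposition}[\bf Uniform bounds]\label{unif}
For $c<m$, let $\Sigma(c)$ be the supremum of $\|u\|_X$ over solutions with data in $\Uc$ and $\Ec(u)\le c$. Then $\Sigma(c)<\infty$.
\end{proposition}

Suppose that this fails. By \eqref{bound}, \eqref{s2} and Lemma \ref{stab}(1) with $v=0$, $\Sigma(c)$ is finite for small $c$. Hence
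\[
c_*=\sup\{c<m:\Sigma(c)<\infty\}\in(0,m).
\]
Call a sequence of solutions \emph{minimal} if $u_n(0)\in\Uc$, $\limsup\Ec(u_n)\le c_*$ and $\|u_n\|_X\to\infty$. Infinite norms are allowed. Minimal sequences exist, and they are bounded in $L^\infty\Bc$.

\begin{lemma}[\bf Absence of splitting]\label{split}
If $(u_n)$ is minimal and $u_n(0)\wto\phi\ne0$ in $\Bc$, then $u_n(0)\to\phi$ in $\Bc$.
\end{lemma}

\begin{proof}
Let $r_n=u_n(0)-\phi$, and suppose that $\|r_n\|_\Bc\gtrsim1$ along a subsequence. In case (S), $r_n\to0$ in $Y$ by compactness. So in both cases
\[
I(u_n(0))=I(\phi)+I(r_n)+o(1),\qquad\Ec(u_n)=\Ec(\phi)+\Ec(r_n)+o(1),
\]
and $\Ec(r_n)\gtrsim1$. The first identity gives $I(\phi),I(r_n)<m$ for large $n$. By Proposition \ref{coer}, $\Ec(\phi)\ge I(\phi)>0$. The second identity then shows that $\Ec(\phi),\Ec(r_n)\le c$ for some $c<c_*$ and all large $n$. In particular $\phi,r_n\in\Uc$. The solutions $v$ and $w_n$ with data $\phi$ and $r_n$ are global, with $X$-norms at most $\Sigma(c)$.

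We claim that $w_n\to0$ in $L^\ell(J,Y)$ for every bounded interval $J$ and every $\ell<k$. For fixed $N$, the equation shows that $P_{\le N}w_n$ is bounded and equicontinuous with values in $H^2$. It is therefore precompact in $C(\overline J,Y)$. As $N\to\infty$, $P_{>N}w_n\to0$ in $L^2(J,Y)$ uniformly in $n$. This follows from \eqref{GN} in case (S) and from \eqref{g1} in case (M). So $(w_n)$ is precompact in $L^2(J,Y)$, and hence in $L^\ell(J,Y)$ for $\ell<k$. Since $p-1<k$ and $r_n\wto0$, any limit $w\in X(\R)$ satisfies $w=\Dc F(w)$. By Lemma \ref{stab}(1), $w=0$. This proves the claim.

Let $f_n=F(v)+F(w_n)-F(v+w_n)$. By \eqref{cross},
\[
\|f_n\|_{Y^*}\lesssim\|v\|_Y^\alpha\|w_n\|_Y+\|v\|_Y\|w_n\|_Y^\alpha.
\]
Approximate $\|v(t)\|_Y$ in $L^k(\R)$ by bounded functions with compact support. The claim then gives $\|f_n\|_{\tilde X(\R)}\to0$. Now
\[
v+w_n=U(t)u_n(0)+\Dc f_n+\Dc F(v+w_n).
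\]
By \eqref{s2} and Lemma \ref{stab}(1), $\|u_n\|_X$ is bounded. This is a contradiction.
\end{proof}

Let $\Kc$ be the set of $\phi\in\Uc$ with $\Ec(\phi)\le c_*$ whose solution has infinite $X$-norm on both $t\ge0$ and $t\le0$. This set is invariant under the flow and does not contain $0$.

\begin{lemma}[\bf Compactness]\label{comp}
The set $\Kc$ is nonempty. It is compact in $H^2$ in case (S), and compact in $L^2$ modulo scaling in case (M).
\end{lemma}

\begin{proof}
Let $(u_n)$ be a minimal sequence whose $X$-norms diverge on both $t\ge0$ and $t\le0$. Such sequences exist by time translation. It suffices to show that a subsequence of $u_n(0)$, rescaled in case (M), converges in $\Bc$. The limit then lies in $\Kc$ by Lemma \ref{stab}(1).

Choose $J_n=[0,\tau_n]$ with $\|u_n\|_{X(J_n)}=1$. In case (S), Lemma \ref{stab}(2) with $v=0$ bounds $\|u_n\|_{L^q(J_n,Y)}$. Since $q<k$, there are $t_n\in J_n$ with $\|u_n(t_n)\|_Y\gtrsim1$.

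In case (M), let $\eta_n=\sup_{t\in J_n,N}N^{-4/p}\|P_Nu_n(t)\|_Y$, which is finite by \eqref{GN}. Then $\|P_{\le N}u_n\|_Y\le C\eta_nN^{4/p}$ on $J_n$. Hence
\[
|\{t\in J_n:\|u_n(t)\|_Y>2C\eta_nN^{4/p}\}|\lesssim(\eta_nN^{4/p})^{-\tilde q}\|P_{>N}u_n\|_{L^{\tilde q}(J_n,Y)}^{\tilde q}.
\]
Multiply by $(\eta_nN^{4/p})^p$, sum in $N$ and use \eqref{g1}. This gives $1\lesssim\eta_n^{p-\tilde q}$. After rescaling $u_n$, there are thus $t_n\in J_n$ with $\|P_1u_n(t_n)\|_Y\gtrsim1$.

In both cases, the compactness of $H^2\subset Y$ gives a subsequence with $u_n(t_n)\wto\phi\ne0$ in $\Bc$. By Lemma \ref{split} the convergence is strong. Let $v$ be the solution with data $\phi$. By Lemma \ref{stab}(1), its backward $X$-norm is infinite. Choose $T$ with $\|v\|_{X([-T,0])}=2$. By Lemma \ref{stab},
\[
u_n(t_n+\cdot)\to v\quad\text{in }X([-T,0])\cap C([-T,0],L^2).
\]
Since $\|u_n\|_{X([0,t_n])}\le1$, we have $t_n<T$ for large $n$. Along a subsequence, $t_n\to t_\infty$ and $u_n(0)\to v(-t_\infty)\ne0$ in $L^2$. By Lemma \ref{split} this convergence holds in $\Bc$.
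\end{proof}

\begin{proof}[Proof of Proposition \ref{unif} in case (S)]
By Lemma \ref{comp}, $\inf_\Kc V>0$. Any solution with data in $\Kc$ then contradicts the last claim of Proposition \ref{mor}.
\end{proof}

\subsection{The mass-critical case}
In this subsection we assume (M). For $\phi\in L^2\setminus\{0\}$, define $\lambda(\phi)>0$ by
\[
\int e^{-|\xi|^2/\lambda(\phi)^2}|\hat\phi|^2d\xi=\frac12\int|\hat\phi|^2d\xi.
\]
The function $\lambda$ is continuous, and $\lambda(\phi^\theta)=\theta\lambda(\phi)$. Hence $\Kc_1=\{\phi\in\Kc:\lambda(\phi)=1\}$ is compact. For a solution $u$ we write $\lambda(t)=\lambda(u(t))$. Compactness and Lemma \ref{stab} give $\tau_0>0$ with the following property.
\begin{equation}\label{loc}
\parbox{0.84\textwidth}{Solutions with data in $\Kc_1$ exist on $[-\tau_0,\tau_0]$, satisfy $\frac12\le\lambda(t)\le2$ there, and form a compact subset of $X([-\tau_0,\tau_0])$.}
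\end{equation}

\begin{lemma}[\bf Two scenarios]\label{two}
There is a maximal solution $u$ with values in $\Kc$ such that either
\begin{enumerate}
\item[(A)] $u$ is global and $\sup_\R\lambda(t)<\infty$; or
\item[(B)] the lifespan of $u$ is $(0,\infty)$ and $\lambda(t)\sim t^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For data $\phi\in\Kc_1$, use the time $s=\int_0^t\lambda(t')^4dt'$. By \eqref{loc}, it ranges over all of $\R$. Let $n(s,\phi)=\log\lambda(t(s))$, and let $\phi_s\in\Kc_1$ be the rescaling of $u(t(s))$. By \eqref{loc} and Lemma \ref{stab}, $n$ is continuous, and
\[
|n(s,\phi)-n(s',\phi)|\lesssim1+|s-s'|,\qquad n(s',\phi_s)=n(s+s',\phi)-n(s,\phi).
\]

Suppose that for every $L$ some $\phi\in\Kc_1$ has $n(\cdot,\phi)\le1$ on $[-L,L]$. A limit of such data has $n\le1$ on $\R$. Since $t=\int_0^se^{-4n}ds'$, this gives (A).

Otherwise there is an $L$ such that $\max_{|s|\le L}n(s,\phi)>1$ for all $\phi\in\Kc_1$. Fix $\phi$ and put $s_0=0$. Let $s_{j+1}$ maximize $n=n(\cdot,\phi)$ on $[s_j-L,s_j+L]$. Then $n(s_{j+1})>n(s_j)+1$, so $s_{j+2}\notin[s_j-L,s_j+L]$. Therefore $(s_j)$ is monotone and unbounded. After replacing $u(t)$ by $\bar u(-t)$ if necessary, it decreases. It follows that
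\[
n(s')\ge n(s)+\frac{s-s'}L-C\qquad\text{for }s'\le s\le0.
\]
For a limit point of $(\phi_{s_j})$, this inequality holds for all real $s'\le s$. The lifespan of the corresponding solution is then $(T_-,\infty)$ with $T_-$ finite, and
\[
t(s)-T_-=\int_{-\infty}^se^{-4n(s')}ds'\sim e^{-4n(s)}.
\]
A time translation gives (B).
\end{proof}

The next lemma holds for arbitrary solutions of the linear equation. Its point is that, far from the origin, only the distant part of the source matters.

\begin{lemma}[\bf Exterior estimate]\label{ext}
There is $\nu>0$ with the following property. Let $\rho\ge1$ and $|J|\le\rho$, and let $(i\partial_t-\Delta^2)w=f$ on $J$. Then
\[
\|1_{|x|\ge8\rho}w\|_{X(J)}\lesssim\rho^{-\nu}\Big(\|w\|_{L^\infty(J,L^2)}+\rho^{-1}\|f\|_{L^1(J,Y^*)}+\|1_{|x|\ge\rho}f\|_{\tilde X(J)}\Big).
\]
\end{lemma}

\begin{proof}
Let $A$ be the quantity in parentheses, and take $N_0\sim\rho^{-1/2}$. By \eqref{GN},
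\[
\|P_{\le N_0}w\|_{X(J)}\lesssim|J|^{1/p}N_0^{4/p}A\lesssim\rho^{-1/p}A.
\]

Now let $N>N_0$. Cover $\{|x|\ge8\rho\}$ by finitely many sets $\Omega$, on each of which $x$ makes an angle at most $\pi/8$ with a fixed unit vector $e$. Write $1=\Gamma^++\Gamma^-$, where the multipliers $\Gamma^\pm$ have smooth symbols that are homogeneous of degree zero and supported in $\{\pm\xi\cdot e\ge-|\xi|/2\}$.

For $\Gamma^-P_Nw$ use the Duhamel formula from the left endpoint of $J$. For $\Gamma^+P_Nw$ use it from the right endpoint. By \eqref{g2}, the free term and the source $1_{|x|\ge\rho}f$ contribute $O((N\rho)^{-\delta}A)$ on $\Omega$. The sum of these bounds over $N>N_0$ is $O(\rho^{-\delta/2}A)$.

It remains to treat the source at points $|z|<\rho$. The kernel of $\Gamma^\pm P_NU(t-s)$ has a phase with gradient
\[
x-z-4(t-s)|\xi|^2\xi.
\]
For $x\in\Omega$, the vector $x-z$ makes an angle at most $\pi/4$ with $e$. By our choice of endpoint, $(t-s)\xi$ makes an angle at least $\pi/3$ with $e$. So the gradient has size $\gtrsim|x|+N^3|t-s|$. Integration by parts bounds the kernel by $C_\ell N^d(N|x|)^{-\ell}$ for every $\ell$. Also
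\begin{equation}\label{L1}
\|f(s)\|_{L^1(|z|<\rho)}\lesssim\rho^{(d-b)/p}\|f(s)\|_{Y^*}.
\end{equation}
This part therefore contributes at most $C_\ell\rho^{2+2d}N^d(N\rho)^{-\ell}A$. For large $\ell$, its sum over $N>N_0$ is $O(\rho^{-1}A)$.
\end{proof}

\begin{proposition}[\bf Regularity in time]\label{reg}
The solution in Lemma \ref{two} is Lipschitz from $[1,\infty)$ to $L^2$.
\end{proposition}

\begin{proof}
Let $J_0=\R$ in scenario (A) and $J_0=[1,\infty)$ in scenario (B). For $0<h\le1$, put
\[
w(t)=u(t+h)-u(t),\qquad f=(i\partial_t-\Delta^2)w,\qquad D=\sup_{J_0}\|w(t)\|_{L^2}<\infty.
\]
No constant below depends on $h$. Since $\lambda$ is bounded on $J_0$, \eqref{loc} shows that
\[
\eps(\tau):=\sup\{\|u\|_{X(J)}^\alpha:J\subset J_0,\ |J|\le\tau\}
\]
is finite and tends to $0$ as $\tau\to0$. By Lemma \ref{stab}(2) and \eqref{lip},
\begin{equation}\label{unit}
\|w\|_{X(J)}\lesssim D,\qquad\|f\|_{\tilde X(J)}\lesssim\eps(|J|)D\qquad(J\subset J_0,\ |J|\le1).
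\end{equation}

We have $U(-t)u(t)\wto0$ as $|t|\to\infty$ in $J_0$. Indeed, any sequence of times has a subsequence of one of two kinds. Either $\lambda(t)\to0$, and the mass escapes to zero frequency. Or $u(t)$ converges in $L^2$, and $U(-t)$ tends weakly to $0$. Hence, for $t_0\in J_0$,
\begin{equation}\label{red}
w(t_0)=\operatorname*{w-lim}_{T\to\infty}\ i\int_{t_0}^TU(t_0-t)f(t)\,dt.
\end{equation}
In scenario (A) the same holds with $T\to-\infty$.

{\bf Step 1. Reduction to high frequencies.} It suffices to find $N$, independent of $h$, such that
\begin{equation}\label{high}
\sup_{J_0}\|P_{>N}w(t)\|_{L^2}\le D/2.
\end{equation}
Indeed, by \eqref{s1} and \eqref{unit}, for $t\in J_0$ and $t\le t'\le t+\tau$,
\[
\|P_{\le N}(w(t')-w(t))\|_{L^2}\le C(N^4\tau+\eps(\tau))D\le D/4
\]
if $\tau$ is small. On the other hand,
\[
\Big\|\int_t^{t+\tau}w(t')\,dt'\Big\|_{L^2}=\Big\|\int_{t+\tau}^{t+\tau+h}u\,dt'-\int_t^{t+h}u\,dt'\Big\|_{L^2}\lesssim h.
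\]
With \eqref{high}, these bounds give $D\le\frac34D+Ch/\tau$. Thus $D\lesssim h$, as required.

{\bf Step 2. Scenario (A).} For $\rho_0\ge8$ and $j\ge0$, let
\[
A_j=\sup_{|J|=8^j}\|1_{|x|\ge8^j\rho_0}u\|_{X(J)},\qquad B_j=\sup_{|J|=8^j}\|1_{|x|\ge8^j\rho_0}w\|_{X(J)}.
\]
Lemma \ref{ext} with $\rho=\rho_0/8$ gives $A_0\lesssim\rho_0^{-\nu}$ and $B_0\lesssim\rho_0^{-\nu}D$. With $\rho=8^j\rho_0$, it gives
\[
A_{j+1}\lesssim(8^j\rho_0)^{-\nu}(1+A_j^{p-1}),\qquad B_{j+1}\lesssim(8^j\rho_0)^{-\nu}(D+A_j^\alpha B_j).
\]
Here we used the bounds on unit intervals to control the $L^1(J,Y^*)$ terms. For large $\rho_0$, induction yields $A_j\le1$ and $B_j\lesssim(8^j\rho_0)^{-\nu}D$.

All these bounds are invariant under time translation, so it suffices to estimate $v=P_{>N}w(0)$. Write $f=f_1+f_2$, where $f_2$ is the restriction of $f$ to $\{|t|\ge\tau,\ |x|\le8\rho_0\langle t\rangle\}$. By \eqref{unit},
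\[
\|f_1\|_{\tilde X(\R)}\lesssim\eps(2\tau)D+\sum_jA_j^\alpha B_j\lesssim(\eps(2\tau)+\rho_0^{-\nu})D.
\]
Put $a_\pm=i\int_0^{\pm\infty}U(-t)P_{>N}f_1\,dt$. By \eqref{s1}, we can fix $\tau$ and $\rho_0$ so that $\|a_\pm\|_{L^2}\le D/6$.

By \eqref{red}, $v-a_\pm$ is the weak limit of $i\int_0^{\pm T}U(-t)P_{>N}f_2\,dt$. Taking the two limits in turn, we get
\[
|\langle v-a_+,v-a_-\rangle|\le\int_\tau^\infty\int_{-\infty}^{-\tau}|\langle P_{>N}^2U(s-t)f_2(t),f_2(s)\rangle|\,ds\,dt.
\]
Points $x$ and $z$ in the supports of $f_2(t)$ and $f_2(s)$ satisfy $|x-z|\lesssim\rho_0\tau^{-1}|t-s|$. For $N^3\gg\rho_0/\tau$, the phase of the kernel is therefore nonstationary. On these supports the kernel is $O(N^d(N^4|t-s|)^{-\ell})$ for every $\ell$. By \eqref{L1} and \eqref{unit}, the double integral is at most $C(\rho_0,\tau)N^{-1}D^2$, which is at most $(D/6)^2$ for large $N$. Thus
\[
\|v\|_{L^2}^2\le2(D/6)\|v\|_{L^2}+2(D/6)^2.
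\]
This gives \eqref{high}.

{\bf Step 3. Scenario (B).} Let $y(t)=\|u(t)\|_Y$ and $y_T(t)=T^{1/p}y(Tt)$. By \eqref{loc}, the functions $y_T^p$, $T>0$, are bounded and uniformly integrable in $L^1([1,2])$. Hence
\[
\Theta(\Lambda):=\sup_{T>0}\|y_T1_{y_T>\Lambda}\|_{L^p([1,2])}\to0\quad\text{as }\Lambda\to\infty.
\]
We first improve this to a power rate. A dyadic decomposition gives $\int_0^1y_T^{p-1}dt\lesssim1$. As $t\to0$ we have $\lambda(t)\to\infty$, so $u(t)\wto0$. The Duhamel formula from time $0$ and \eqref{d2} then give
\[
y_T(t)\lesssim\int_0^t(t-s)^{-2/p}y_T(s)^{p-1}ds\quad\text{for a.e. }t.
\]
For $t\in[1,2]$ and $\Lambda\ge1$, it follows that $y_T\le C\Lambda^{p-1}+g$, where
\[
g(t)=C\int_{1/2}^t(t-s)^{-2/p}\big(y_T^{p-1}1_{y_T>2\Lambda}\big)(s)\,ds.
\]
The Hardy--Littlewood--Sobolev inequality gives $\|g\|_{L^p([1,2])}\lesssim\Theta(\Lambda)^{p-1}$. Where $y_T>2C\Lambda^{p-1}$, we have $y_T\le2g$. So, for some $c>1$,
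\[
\Theta(c^\alpha\Lambda^{p-1})\le c^\alpha\Theta(\Lambda)^{p-1}.
\]
Choose $\Lambda_0\ge1$ with $c\Theta(\Lambda_0)\le\frac12$, and define $\Lambda_j$ by $c\Lambda_j=(c\Lambda_0)^{(p-1)^j}$. Then $c\Theta(\Lambda_j)\le2^{-(p-1)^j}$. Since $\Theta$ is monotone, there is $\theta>0$ with $\Theta(\Lambda)\lesssim\Lambda^{-\theta}$ for $\Lambda\ge1$.

Let $T,N\ge1$ and $\|\psi\|_{L^2}=1$. By Lemma \ref{stab}(2), $\|w\|_{X([T,2T])}\lesssim D$. By \eqref{lip},
\[
|\langle f(t),U(t)P_{>N}\psi\rangle|\lesssim(y(t)^\alpha+y(t+h)^\alpha)\|w(t)\|_Y\|U(t)P_{>N}\psi\|_Y.
\]
Split $y$ at height $\Lambda T^{-1/p}$. For the lower part estimate the last factor by \eqref{g1}, and for the upper part by \eqref{s1}. H\"older's inequality gives
\[
\int_T^{2T}|\langle f,U(t)P_{>N}\psi\rangle|\,dt\lesssim\big(\Lambda^\alpha(NT^{1/4})^{-\beta}+\Lambda^{-\theta\alpha}\big)D.
\]
Take $\Lambda=(NT^{1/4})^{\beta/(2\alpha)}$ and sum over $T=2^jt_0$, $j\ge0$. By \eqref{red}, $\|P_{>N}w(t_0)\|_{L^2}\lesssim N^{-\theta'}D$ for some $\theta'>0$ and all $t_0\ge1$. This gives \eqref{high} for large $N$.
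\end{proof}

\begin{proof}[Proof of Proposition \ref{unif} in case (M)]
Let $u$ be given by Lemma \ref{two}. By Proposition \ref{reg}, for a.e. $t\ge1$,
\[
\Delta^2u(t)=i\partial_tu(t)+F(u(t))\in L^2+Y^*\subset H^{-2}.
\]
So $u(t)\in H^2$ at some time. By Proposition \ref{equiv}, $u(t)\in\Ac^+_{0,\omega'}$ for some $\omega'>0$. By Proposition \ref{coer} and uniqueness, $u$ is a global solution that is bounded in $H^2$. This excludes scenario (B).

In scenario (A), continuity in $H^{-2}$ gives $\|\Delta^2u(t)-F(u(t))\|_{L^2}\lesssim1$ for all $t\ge1$. By Proposition \ref{mor}, there are $t_n\to\infty$ such that $\phi_n=u(t_n)$ satisfies $V(\phi_n)\to0$. Then $\lambda(t_n)\to0$. Otherwise a subsequence of $\phi_n$ would converge in $L^2$ to a nonzero limit, and this limit would have $V=0$ by Fatou's lemma. By the compactness of $\Kc_1$, the mass of $\phi_n$ concentrates at zero frequency. Hence each term on the right of
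\[
\|\Delta\phi_n\|_{L^2}^2=\langle\Delta^2\phi_n,P_{\le1}\phi_n\rangle+\langle\Delta^2\phi_n-F(\phi_n),P_{>1}\phi_n\rangle+\langle F(\phi_n),P_{>1}\phi_n\rangle
\]
tends to $0$. Thus $E(u)=0$. But $0<M(u)<M_*$, so \eqref{sharp} gives $E(u)>0$. This is a contradiction.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorems \ref{main} and \ref{thmM}]
By the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to consider positive times. If $\gc=2$ and $u_0\in\Ac^+$, Propositions \ref{coer} and \ref{equiv} give $\sup_t\|\Delta u(t)\|_{L^2}^2<V_*$. So Theorem \ref{thmE} applies.

Let $\gc<2$. In case (M), Proposition \ref{unif} gives the $L^2$ statements of Theorem \ref{thmM}. By Proposition \ref{equiv}, it remains only to prove $H^2$ scattering for $u_0\in\Ac^+$.

The solution is global and bounded in $H^2$, and $\|u\|_{X(\R)}<\infty$ by Proposition \ref{unif}. By Lemma \ref{stab}(2) with $v=0$, $F(u)\in L^{q'}(\R,Y^*)$. So $U(-t)u(t)\to u_+$ in $L^2$, and weakly in $H^2$. By \eqref{GN}, $\|u(t)-U(t)u_+\|_Y\to0$, and hence $V(u(t))\to0$. Therefore $\frac12\|u_+\|_\Hc^2\le S(u)<m$.

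Both $S$ and $I$ are bounded by $\frac12\|\cdot\|_\Hc^2$. So $U(n)u_+\in\Ac^+$, and the solutions $u_n$ of Lemma \ref{scat} are global and uniformly bounded in $H^2$. We have $\|u_n(n)-u(n)\|_{L^2}\to0$. By \eqref{s2} and Lemma \ref{stab}, applied from time $n$, $u_n(0)\to u(0)$ in $L^2$. By \eqref{GN} the convergence holds in $Y$. Lemma \ref{scat} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{defo}]
Reverse the sign of $V$ in $E$, $S$ and $G$. Then $S\ge\frac12\|\cdot\|_\Hc^2$, $G\ge\frac\kappa pV$, and $E>0$ away from $0$. These inequalities replace Section \ref{S4}, Step 2 of Proposition \ref{mor}, and the uses of \eqref{sharp}. We take $m=M_*=V_*=\infty$, $\Ac^+=H^2$ and $\Uc=\Bc$. No other step depends on the sign of the nonlinearity.
\end{proof}

\appendix

\section{Equivalent thresholds}\label{app}

\begin{proposition}[\bf Thresholds at the endpoints]\label{equiv}
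Let $\omega>0$.
\begin{enumerate}
\item If $\mu=\gc=0$, then $m_{0,\omega}=\frac\omega2M_*$ and $\bigcup_{\omega>0}\Ac^+_{0,\omega}=\{f\in H^2:M(f)<M_*\}$.
\item If $\gc=2$, then $m_{\mu,\omega}=\frac\alpha{2p}V_*$, and every $f\in\Ac^+$ satisfies $\|\Delta f\|_{L^2}^2\le V_*S(f)/m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $\kappa=4$, $K(f)=2\|\Delta f\|_{L^2}^2$ and $I=\frac\omega2M$. Comparing \eqref{mform} with \eqref{sharp} gives the value of $m$. By Proposition \ref{coer}, $f\in\Ac^+_{0,\omega}$ if and only if $M(f)<M_*$ and $E(f)<\frac\omega2(M_*-M(f))$. When the first condition holds, the second holds for large $\omega$.

(2) Here $\kappa=2p$, $K(f)\ge2\|\Delta f\|_{L^2}^2$ and $I(f)\ge\frac\alpha{2p}\|\Delta f\|_{L^2}^2$. So \eqref{mform} gives
\[
m\ge\frac\alpha{2p}\inf_{f\ne0}\Big(\frac{\|\Delta f\|_{L^2}^p}{V(f)}\Big)^{2/\alpha}=\frac\alpha{2p}V_*.
\]
For the reverse inequality, insert $\lambda^{(d-4)/2}f(\lambda x)$ in \eqref{mform} and let $\lambda\to\infty$. This scaling preserves $\|\Delta f\|_{L^2}$ and $V(f)$, and sends the lower-order terms to $0$. The last claim follows from $I(f)\le S(f)$.
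\end{proof}

\end{document}
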